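\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Open Problem,sibling=theorem]{problem}
\declaretheorem[name=Claim,numbered=no]{claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\mn}{mn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crs}{cr}

\title{Tight Bounds for Thick Patterns in Mixed Linear Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed page number of an ordered graph is the least number of stacks and queues that together hold all of its edges. Haun, Merker, and Pupyrev proved that for graphs of bounded degree this parameter is governed by two patterns, the thick twist and the thick rainbow: if the largest thick pattern has size $k\times k$ and the maximum degree is $\Delta$, then $\Oh(\Delta k^{10}\log^2k)$ pages suffice, while $k^2$ pages may be necessary.

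We determine the optimal binding function up to a constant factor, with no assumption on the degree. Every ordered graph whose largest thick pattern has size $k\times k$ has mixed page number $\Oh(k^2\log k)$, and some matchings with this property require $k^2(\ln k-2)$ pages. For separated layouts, the optimal binding function is $\Theta(k^2)$. The latter result also improves Vatter's cubic bound for partitioning permutations without large layered and colayered patterns into monotone subsequences.
\end{abstract}

\section{Introduction}

Throughout, an \emph{ordered graph} is a simple graph on the vertices $1,\dots,n$, taken in their natural order. Two edges $xy$ and $x'y'$ \emph{cross} if $x<x'<y<y'$, and they \emph{nest} if $x<x'<y'<y$. A set of edges is a \emph{stack} if no two of them cross, and a \emph{queue} if no two of them nest. A \emph{mixed linear layout} partitions the edges into stacks and queues, which are its \emph{pages}. The \emph{mixed page number} $\mn(G)$ is the least number of pages in such a layout of $G$.

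If only one kind of page is allowed, then a single pattern accounts for the number of pages. Call $m$ pairwise crossing edges an \emph{$m$-twist} and $m$ pairwise nesting edges an \emph{$m$-rainbow}.

\begin{theorem}[Heath and Rosenberg~\cite{HR92}]\label{thm:queues}
The edges of an ordered graph without an $(m+1)$-rainbow can be partitioned into $m$ queues.
\end{theorem}

\begin{theorem}[Davies~\cite{Dav22}]\label{thm:stacks}
The edges of an ordered graph without an $(m+1)$-twist can be partitioned into $\Oh(m\log m)$ stacks.
\end{theorem}

Both bounds are optimal, the second one up to a constant factor~\cite{Kos88}. For mixed layouts, Haun, Merker, and Pupyrev~\cite{HMP} proposed the following two patterns. A \emph{$k$-thick twist} consists of $k$ rainbows with $k$ edges each, such that any two edges from different rainbows cross. A \emph{$k$-thick rainbow} consists of $k$ twists with $k$ edges each, such that any two edges from different twists nest. Either one is a \emph{$k$-thick pattern}, or a thick pattern of \emph{size} $k\times k$. No page holds more than $k$ of its $k^2$ edges, so a graph that contains it as an ordered subgraph needs at least $k$ pages.

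\begin{theorem}[Haun, Merker, and Pupyrev~\cite{HMP}]\label{thm:HMP}
An ordered graph of maximum degree $\Delta$ without a $(k+1)$-thick pattern has mixed page number $\Oh(\Delta k^{10}\log^2k)$.
\end{theorem}

They also give such graphs with mixed page number $k^2$, and they name the removal of the degree bound as their main open question. A counterpart of Theorems~\ref{thm:queues} and~\ref{thm:stacks} thus calls for an answer to the following.

\begin{problem}\label{op:main}
Is the mixed page number of ordered graphs without a $(k+1)$-thick pattern bounded by a function of $k$ alone? If so, how fast does the smallest such function grow?
\end{problem}

We settle both parts. Below we state the results, outline the proofs, and then turn to earlier work and to connections with other problems.

\subsection{Main Results}

Our first theorem removes the degree from Theorem~\ref{thm:HMP} and lowers the exponent from ten to two.

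\begin{restatable}{theorem}{UpperThm}\label{thm:upper}
Every ordered graph without a $(k+1)$-thick pattern has mixed page number $\Oh(k^2\log k)$.
\end{restatable}

\begin{corollary}
The mixed page number is bounded on a family of ordered graphs if and only if, for some $k$, no member of the family contains a $k$-thick pattern.
\end{corollary}

The logarithm is necessary, already for maximum degree one. Hence, the answer to the second part of Open Problem~\ref{op:main} is $\Theta(k^2\log k)$.

\begin{restatable}{theorem}{LowerThm}\label{thm:lower}
For every $k\ge2$, there is an ordered matching whose largest thick pattern has size $k\times k$ and whose mixed page number is at least $k^2(\ln k-2)$.
\end{restatable}

\subsection{Technical Contributions}

An ordered graph is \emph{separated} if every left endpoint of an edge precedes every right endpoint. We begin with this case in Section~\ref{sec:separated}. Here the logarithm disappears.

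\begin{restatable}{theorem}{SeparatedThm}\label{thm:separated}
Every separated ordered graph without a $(k+1)$-thick pattern has a layout with $4(k+1)(k+4)$ stacks and $12k(k+2)$ queues.
\end{restatable}

The examples of~\cite{HMP} with mixed page number $k^2$ are separated matchings, so this bound is again optimal up to a constant factor.

We view edges as points in the plane and find $k$ increasing curves that meet the bounding boxes of all large twists. By the minimax theorem, it is enough to choose the queue edges so that a \emph{random} rainbow, drawn from a known distribution, contains few of them in expectation. Given the distribution, we select $\Oh(k^2)$ boxes with corners on the curves. Each of them contains $\Oh(1)$ edges of the random rainbow on average, and together they meet every long twist.

In Section~\ref{sec:general} we cut an arbitrary ordered graph into separated pieces. To obtain a tight bound, these pieces have to share their pages. For the queues, we prove a local version of Theorem~\ref{thm:separated} in which a piece is charged only for the curves that a rainbow crosses inside that piece (Lemma~\ref{lem:local}). For the stacks, we choose the pieces so that each one conflicts with only $\Oh(k^2\log k)$ stacks of earlier pieces. Each of the two steps loses one logarithm, but on different kinds of pages, so the losses do not multiply. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.

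\subsection{Related Work}

Besides Theorem~\ref{thm:HMP}, Haun, Merker, and Pupyrev~\cite{HMP} prove an $\Oh(k^7)$ bound for separated matchings. They also reduce the general problem to the separated one, at the price of a factor polynomial in $k$. We do not use this reduction. For separated matchings, an $\Oh(k^3)$ bound follows from earlier work of Vatter~\cite{Vat16} on permutations. His proof slices a family of rectangles by $\Oh(k^2)$ horizontal and vertical lines, and our $k$ curves play a similar role. The qualitative statement for separated matchings is also a special case of a theorem of Chudnovsky and Seymour~\cite{CS14} on graphs that exclude a disjoint union of cliques and a complete multipartite graph as induced subgraphs.

Our treatment of the stacks follows the pillar method of Davies and McCarty~\cite{DM21}, in the form developed by Davies~\cite{Dav22} to prove Theorem~\ref{thm:stacks}. The balanced splitting, Lemma~\ref{lem:rank}, and the counting along diagonals in Lemma~\ref{lem:blocks} come from there. What we add in that part is a way to work without a bound on the twists of the whole graph, using the absence of thick rainbows instead. Our lower bound combines Davies' construction of circle graphs with large chromatic number~\cite{Dav22} with the blow-up behind the quadratic example of~\cite{HMP}.

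\subsection{Connections to Other Fields}

\paragraph{Permutation Perspective.}
A separated matching encodes a permutation, and its pages are the monotone subsequences. The two $k$-thick patterns become the layered permutation $\oplus^k(k\cdots21)$ and the colayered permutation $\ominus^k(12\cdots k)$. Vatter~\cite{Vat16} showed that a permutation of length $n$ avoiding both is a union of $8k^3$ monotone subsequences, one of which has length at least $n/(8k^3)$. Theorem~\ref{thm:separated} replaces $8k^3$ by $\Oh(k^2)$, which is the right order for both statements (see the end of Section~\ref{sec:lower}). As we allow arbitrary degrees, the partition result extends from permutation matrices to all $0$-$1$-matrices, with weakly monotone sequences of $1$-entries.

\paragraph{Coloring Perspective.}
Stack layouts are proper colorings of circle graphs, and separated stack layouts of matchings are proper colorings of permutation graphs. Permutation graphs are perfect, whereas the chromatic number of a circle graph can exceed its clique number by a logarithmic factor. Our results show that the same logarithmic gap distinguishes separated from general mixed layouts.

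\section{Separated Layouts}\label{sec:separated}

In this section and the next, we fix an integer $k\ge1$ and an ordered graph $G$ that has at least one edge and no $(k+1)$-thick pattern. We put
\[
  t=k+2 .
\]
The tools developed here apply to every such $G$. We first use them for the following result.

\SeparatedThm*

We identify an edge $xy$, where $x<y$, with the point $(x,y)\in\R^2$, and we denote the coordinates of a point $p$ by $x(p)$ and $y(p)$. We write $p\le p'$ if $x(p)\le x(p')$ and $y(p)\le y(p')$, and $p\nearrow p'$ if both inequalities are strict. A real function on points is \emph{monotone} if it is non-decreasing with respect to $\le$. For $z\le z'$, the \emph{box} $[z,z']$ is the set $\{p\in\R^2: z\le p\le z'\}$, with \emph{lower corner} $z$ and \emph{upper corner} $z'$. The set of edges in a box $Z$ is denoted by $E_Z$. We call $Z$ \emph{separated} if every $x$-coordinate occurring in $Z$ is smaller than every $y$-coordinate occurring in $Z$.

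Rainbows are exactly the strictly decreasing sequences of edges. Every twist is a sequence $e_1\nearrow\dots\nearrow e_m$, and inside a separated box every such sequence of edges is a twist. For a separated box $Z$ and a set $S\subseteq E_Z$, the \emph{rank} of $e\in S$ is the largest size of a twist in $S$ whose last edge is $e$. Edges of equal rank do not cross, which gives the following.

\begin{observation}\label{obs:rank}
If $Z$ is a separated box and all twists in $S\subseteq E_Z$ have at most $s$ edges, then the ranks partition $S$ into at most $s$ stacks.
\end{observation}

\subsection{Curves and Bridges}

A \emph{rising curve} is the graph of an increasing bijection $\R\to\R$, and a \emph{falling curve} is the graph of a decreasing one. A rising and a falling curve meet in exactly one point. We start with the only use that we make of the absence of thick rainbows.

\begin{lemma}\label{lem:curves}
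There are rising curves $\gamma_1,\dots,\gamma_k$, each strictly below the next and none containing an edge of $G$, such that the bounding box of every $(t+1)$-twist meets at least one of them.
\end{lemma}

\begin{proof}
For a $(k+1)$-twist $T$, let $[x_T^-,x_T^+]\times[y_T^-,y_T^+]$ be its bounding box. Put $T\prec T'$ if $x_T^+<x_{T'}^-$ and $y_T^->y_{T'}^+$. This is a partial order, and a chain of $k+1$ twists would be a $(k+1)$-thick rainbow. Hence, grouping the $(k+1)$-twists by their height partitions them into $k$ antichains, some of which may be empty.

Consider one antichain $\mathcal A$. For $x\in\mathbb Z+\frac12$, let
\[
  h(x)=\max\bigl(\{0\}\cup\{y_T^- : T\in\mathcal A,\ x_T^+<x\}\bigr),
\]
and extend $h$ to $\R$ by linear interpolation. The function $h$ is continuous and non-decreasing. For $T\in\mathcal A$, we have $h(x_T^++\frac12)\ge y_T^-$ by definition, and $h(x_T^--\frac12)\le y_T^+$ because $\mathcal A$ is an antichain. So the graph of $h$ meets $[x_T^--\frac12,x_T^++\frac12]\times[y_T^-,y_T^+]$.

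Sort the values of the $k$ functions at every $x$. This gives continuous non-decreasing functions $h_1\le\dots\le h_k$ whose graphs have the same union as before. Let $\gamma_i$ be the graph of $x\mapsto h_i(x)+\varepsilon(x+i)$. If $\varepsilon>0$ is small enough, then these curves contain no edge, and for every $(k+1)$-twist $T$ one of them meets $[x_T^--1,x_T^++1]\times[y_T^--1,y_T^++1]$. When $T$ arises from a $(k+3)$-twist by deleting the first and the last edge, this box lies in the bounding box of the $(k+3)$-twist.
\end{proof}

We fix these curves from now on and write $\Gamma=\gamma_1\cup\dots\cup\gamma_k$.

\begin{observation}\label{obs:alternate}
Let $X$ be a twist with at least $(m+1)(t+2)$ edges. Then there are edges $e_1,\dots,e_m\in X$ and points $w_0,\dots,w_m\in\Gamma$ in the bounding box of $X$ with
\[
  w_0\nearrow e_1\nearrow w_1\nearrow\dots\nearrow e_m\nearrow w_m .
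\]
\end{observation}

Indeed, go through $X$ in order, alternately taking $t+1$ edges and a single edge, and apply Lemma~\ref{lem:curves} to each group of $t+1$ edges. Next, we use the absence of thick twists.

\begin{lemma}\label{lem:potential}
For every separated box $Z$, there is a monotone function $f\colon Z\to\{0,\dots,k\}$ such that no box $[z,z']\subseteq Z$ with $f(z)=f(z')$ contains a $(t+1)$-rainbow.
\end{lemma}

\begin{proof}
Let $f(p)$ be the largest number of $(k+1)$-rainbows in $\{e\in E_Z:e\le p\}$ such that any two edges from different rainbows cross. This function is monotone, and it is at most $k$ because $G$ has no $(k+1)$-thick twist. Suppose that $[z,z']\subseteq Z$ contains a $(k+3)$-rainbow. Deleting its first and last edge leaves a $(k+1)$-rainbow whose edges $e$ satisfy $z\nearrow e\le z'$. As $Z$ is separated, they cross every edge $e'\in E_Z$ with $e'\le z$. Thus $f(z')>f(z)$.
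\end{proof}

For the rest of the section, fix a separated box $Z$ and its function $f$. A \emph{bridge} is a box $[z,z']\subseteq Z$ with $z\in\gamma_i$ and $z'\in\gamma_j$, where $|i-j|\le1$. Its \emph{type} is $(i,j)$ and its \emph{level} is $i$. It is \emph{flat} if $f(z)=f(z')$. The points of a rising curve are totally ordered by $\le$. Hence, any finite non-empty family of bridges of one type lies in a single bridge of that type, spanned by the least lower corner and the greatest upper corner. We call this bridge the \emph{hull} of the family.

The next lemma says that a long twist passes through many bridges, one after the other.

\begin{lemma}\label{lem:path}
Let $m\ge1$, and let $X\subseteq E_Z$ be a twist with at least $(m+1)(t+2)$ edges. Then there is a polygonal path $\xi\subseteq Z$ with both ends on $\Gamma$, along which both coordinates strictly increase, and there are points
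\[
  z_1\nearrow z_1'\le z_2\nearrow z_2'\le\dots\le z_m\nearrow z_m'
\]
on $\xi$ with the following properties for every $h$: the box $[z_h,z_h']$ is a bridge that contains an edge of $X$, and $\xi$ does not meet $\Gamma$ strictly between $z_h$ and $z_h'$.
\end{lemma}

\begin{proof}
Let $\xi$ join the points $w_0,e_1,w_1,\dots,e_m,w_m$ of Observation~\ref{obs:alternate} by straight segments. The set $\Gamma$ is closed and does not contain $e_h$. So there are a last point $z_h$ of $\xi\cap\Gamma$ before $e_h$ and a first point $z_h'$ of $\xi\cap\Gamma$ after $e_h$, and we have $w_{h-1}\le z_h\nearrow e_h\nearrow z_h'\le w_h$. Strictly between $z_h$ and $z_h'$, the path stays in one component of $\R^2\setminus\Gamma$. Therefore, $z_h$ and $z_h'$ lie on the same curve or on consecutive curves.
\end{proof}

\subsection{Random Rainbows}

We look for a set $Q\subseteq E_Z$ that has only small rainbows and whose removal leaves only small twists. The following standard argument allows us to choose $Q$ after seeing a probability distribution on the rainbows of $G$.

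\begin{lemma}\label{lem:minimax}
Let $s\ge0$, and let $\kappa$ be a real function on the rainbows of $G$. Suppose that for every distribution of a random rainbow $Y$, there is a set $Q\subseteq E_Z$ such that $\Ex|Y\cap Q|\le\Ex\,\kappa(Y)$ and all twists in $E_Z\setminus Q$ have at most $s$ edges. Then there is a set $Q^*\subseteq E_Z$ such that $|Y\cap Q^*|\le2\kappa(Y)$ for every rainbow $Y$ and all twists in $E_Z\setminus Q^*$ have at most $2s$ edges.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which one player picks a rainbow $Y$, the other picks a set $Q\subseteq E_Z$ such that all twists in $E_Z\setminus Q$ have at most $s$ edges, and the second player pays $|Y\cap Q|-\kappa(Y)$. By assumption, no mixed strategy of the first player guarantees a positive expected payment. By von Neumann's minimax theorem, the second player has a mixed strategy with expected payment at most $0$ against every $Y$. Let $\pi(e)$ be the probability that $e\in Q$ under this strategy. Then
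\[
  \sum_{e\in Y\cap E_Z}\pi(e)\le\kappa(Y)
  \qquad\text{and}\qquad
  \sum_{e\in X}\bigl(1-\pi(e)\bigr)\le s
\]
for every rainbow $Y$ and every twist $X\subseteq E_Z$. Take $Q^*=\{e\in E_Z:\pi(e)\ge\frac12\}$.
\end{proof}

For every rainbow $Y$ of $G$, we fix a falling curve $\delta_Y$ through all edges of $Y$. This choice does not depend on $Z$. Given a random rainbow $Y$, we define the monotone function
\[
  v(p)=\Pr[\,p\text{ lies strictly above }\delta_Y\,].
\]
The \emph{width} of a box $[z,z']$ is $v(z')-v(z)$. It equals the probability that $z'$ lies strictly above $\delta_Y$ while $z$ does not.

\begin{lemma}\label{lem:width}
If $B$ is a flat bridge of width $w$, then $\Ex|Y\cap B|\le tw$.
\end{lemma}

\begin{proof}
Let $B=[z,z']$. If $Y$ has an edge $e$ in $B$, then $z\le e\le z'$, and $e\ne z'$ since $z'\in\Gamma$. So $z'$ lies strictly above $\delta_Y$ and $z$ does not. Hence, $Y$ meets $B$ with probability at most $w$. By Lemma~\ref{lem:potential}, it never has more than $t$ edges in $B$.
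\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
Let $Z$ be a separated box containing all edges of $G$, and consider a random rainbow $Y$. The function
\[
  F=f+\lfloor kv\rfloor
\]
is monotone on $Z$ and takes values in $\{0,\dots,2k\}$. Call a bridge \emph{cheap} if $F$ is constant on it, and let $Q$ be the set of edges that lie in a cheap bridge. Both summands of $F$ are monotone, so a cheap bridge is flat and has width less than $1/k$.

Choose a cheap bridge for every edge of $Q$, and group these bridges by their type and their value of $F$. There are at most $(3k-2)(2k+1)\le6k^2$ groups, and the hull of each group is cheap. Lemma~\ref{lem:width} gives $\Ex|Y\cap Q|\le6k^2\cdot t/k=6kt$.

Suppose that $E_Z\setminus Q$ contains a twist with $(2k+2)(t+2)$ edges. Then Lemma~\ref{lem:path} yields $2k+1$ successive bridges, none of which is cheap. So $F$ increases $2k+1$ times along $\xi$, which is impossible.

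By Lemma~\ref{lem:minimax}, the edges of $G$ split into a set whose rainbows have at most $12kt$ edges and a set whose twists have at most $4(k+1)(t+2)$ edges. Theorem~\ref{thm:queues} and Observation~\ref{obs:rank} complete the proof.
\end{proof}

\section{Non-Separated Layouts}\label{sec:general}

We now prove the general upper bound.

\UpperThm*

The edges will be distributed over pairwise disjoint separated boxes. We first show that any family of such boxes can share $\Oh(k^2\log k)$ queues, after which each box needs only $\Oh(k^2)$ stacks. We then choose a family for which the stacks can be shared as well.

\subsection{Sharing Queues}

For a box $Z$ and a rainbow $Y$, let $\crs_Z(Y)$ be the number of indices $i$ for which the intersection point of $\delta_Y$ and $\gamma_i$ lies in $Z$. For every family $\mathcal Z$ of pairwise disjoint boxes, we have
\begin{equation}\label{eq:crossings}
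  \sum_{Z\in\mathcal Z}\crs_Z(Y)\le k .
\end{equation}
We write $H=1+\frac12+\dots+\frac1{k+1}$.

\begin{lemma}\label{lem:local}
For every separated box $Z$, there is a partition $E_Z=S_Z\cup Q_Z$ such that all twists in $S_Z$ have at most $130k^2$ edges and every rainbow $Y$ of $G$ satisfies
\[
  |Y\cap Q_Z|\le24tH\cdot\crs_Z(Y).
\]
\end{lemma}

\begin{proof}
Consider a random rainbow $Y$, and define $f$, $v$, and bridges as in Section~\ref{sec:separated}. By Lemma~\ref{lem:minimax}, it suffices to find $Q\subseteq E_Z$ such that $\Ex|Y\cap Q|\le12tH\cdot\Ex\crs_Z(Y)$ and all twists in $E_Z\setminus Q$ have at most $65k^2$ edges. We again take flat bridges of small width, but the meaning of ``small'' now depends on the position of the bridge.

For $1\le i\le k$ and $0\le\alpha\le k$, let $\lambda_i(\alpha)$ be the probability that $\delta_Y$ meets $\gamma_i$ in a point $p\in Z$ with $f(p)=\alpha$, and let
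\[
  \theta_i(\alpha)=\sum_{\beta=0}^k\frac{\lambda_i(\beta)}{1+|\alpha-\beta|}.
\]
Then
\begin{equation}\label{eq:budget}
  \sum_{i,\alpha}\theta_i(\alpha)\le2H\sum_{i,\beta}\lambda_i(\beta)=2H\cdot\Ex\crs_Z(Y).
\end{equation}
Let $q\le z\le q'$ be points of $\gamma_i\cap Z$. If $q'$ lies strictly above $\delta_Y$ and $q$ does not, then $\delta_Y$ meets $\gamma_i$ inside $[q,q']\subseteq Z$. Therefore,
\begin{equation}\label{eq:arc}
  v(q')-v(q)\le\sum_{\beta=f(q)}^{f(q')}\lambda_i(\beta)
  \le\bigl(1+f(q')-f(q)\bigr)\,\theta_i(f(z)).
\end{equation}
A flat bridge $[z,z']$ of level $i$ is \emph{narrow} if its width is at most $\theta_i(f(z))$, and \emph{wide} otherwise. Let $Q$ be the set of edges that lie in a narrow bridge.

\medskip\noindent\textbf{Rainbows in $Q$.}
Choose a narrow bridge for every edge of $Q$, and group these bridges by their type $(i,j)$ and their value $\alpha$ of $f$. In one group, let $z_0$ be the least lower corner, and let $[z,z']$ be a bridge with the greatest upper corner. The hull $[z_0,z']$ is flat. By~\eqref{eq:arc} we have $v(z)-v(z_0)\le\theta_i(\alpha)$, so the hull has width at most $2\theta_i(\alpha)$. There are at most three values of $j$ for each $i$. Thus, Lemma~\ref{lem:width} and~\eqref{eq:budget} give
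\[
  \Ex|Y\cap Q|\le6t\sum_{i,\alpha}\theta_i(\alpha)\le12tH\cdot\Ex\crs_Z(Y).
\]

\medskip\noindent\textbf{Twists outside $Q$.}
Suppose that $E_Z\setminus Q$ contains a twist with $(11k+2)(t+2)$ edges; note that this number is at most $65k^2$. Lemma~\ref{lem:path} gives a path $\xi$ with $11k+1$ successive bridges, none of which is narrow. At most $k$ of them fail to be flat, because $f$ is monotone. So the set $\mathcal W$ of the wide ones has more than $10k$ members. We derive a contradiction from the following claim, in which ``between $i$ and $j$'' includes both values and allows $i>j$.

\begin{claim}
Let $p\le p'$ be points of $\xi$ with $p\in\gamma_i$ and $p'\in\gamma_j$, and let $J$ be a set of integers between $i$ and $j$. Then at most $f(p')-f(p)+|J|$ bridges of $\mathcal W$ lie in $[p,p']$ and have their level in $J$.
\end{claim}

We prove the claim by induction on $|J|$. Call the bridges in question \emph{relevant}. There is nothing to prove if there are none, and in particular if $J$ is empty. Otherwise, let $[z,z']$ be a relevant bridge of minimum width $w$, and let $\ell\in J$ be its level. Let $q$ and $q'$ be the first and the last point on $\gamma_\ell$ of the subpath of $\xi$ from $p$ to $p'$. Then $q\le z\le q'$. No point of $\xi\cap\Gamma$ lies strictly between the corners of a bridge of $\mathcal W$, so every relevant bridge lies in one of $[p,q]$, $[q,q']$, and $[q',p']$.

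Let $r$ be the number of relevant bridges in $[q,q']$. Their widths add up to at most $v(q')-v(q)$. Since $w>\theta_\ell(f(z))\ge0$, inequality~\eqref{eq:arc} yields
\[
  rw\le v(q')-v(q)<\bigl(1+f(q')-f(q)\bigr)\,w ,
\]
and hence $r\le f(q')-f(q)$.

Let $J^-$ and $J^+$ consist of the elements of $J$ that are smaller and larger than $\ell$, respectively. Assume that $i\le\ell\le j$; in the other case, the roles of $J^-$ and $J^+$, and of ``below'' and ``above'', are exchanged. The part of $\xi$ from $p$ up to but excluding $q$ avoids $\gamma_\ell$. If it is non-empty, then it starts below $\gamma_\ell$ and so stays below $\gamma_\ell$. Thus, every relevant bridge in $[p,q]$ has its level in $J^-$, and by induction there are at most $f(q)-f(p)+|J^-|$ of them. Likewise, the part of $\xi$ after $q'$ and up to $p'$ lies above $\gamma_\ell$. So every relevant bridge in $[q',p']$ has its level in $J^+$, except for at most one with lower corner $q'$. By induction there are at most $f(p')-f(q')+|J^+|+1$ of them. Adding the three bounds proves the claim.

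\medskip
Now choose points $p_0\le p_1\le p_2\le p_3$ of $\xi\cap\Gamma$ as follows: $p_0$ and $p_3$ are the ends of $\xi$, one of $p_1,p_2$ lies on the lowest curve met by $\xi$, and the other one lies on the highest. Let $i_a$ be the index of the curve containing $p_a$. Every bridge of $\mathcal W$ has its level between $i_1$ and $i_2$ and lies in one of $[p_0,p_1]$, $[p_1,p_2]$, and $[p_2,p_3]$. Moreover, for $a\in\{0,3\}$, an integer between $i_1$ and $i_2$ is also between $i_a$ and $i_1$ or between $i_a$ and $i_2$. So for every bridge of $\mathcal W$, there is a pair
\[
  (a,b)\in\{(0,1),(0,2),(1,2),(1,3),(2,3)\}
\]
such that the bridge lies in $[p_a,p_b]$ and has its level between $i_a$ and $i_b$. By the claim, each pair accounts for at most $2k$ bridges. This gives $|\mathcal W|\le10k$, a contradiction.
\end{proof}

\subsection{Sharing Stacks}

Let $s=130k^2$, and fix a partition $E_Z=S_Z\cup Q_Z$ as in Lemma~\ref{lem:local} for every separated box $Z$ with integer corners. The edges of one rank in $S_Z$ form a \emph{class} of $Z$. Thus, $Z$ has at most $s$ classes, and each class is a stack. We need a property of ranks due to Davies~\cite{Dav22}. We include a proof because our edges may share endpoints.

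\begin{lemma}\label{lem:rank}
Let $e_1,\dots,e_m\in S_Z$ have strictly increasing ranks and strictly increasing $x$-coordinates. Then $S_Z$ contains an $m$-twist whose $x$-coordinates lie in $[x(e_1),x(e_m)]$. The same holds with $y$ in place of $x$.
\end{lemma}

\begin{proof}
Say that $e\in S_Z$ is \emph{$h$-good} if $x(e)\ge x(e_h)$ and $\rank(e)\ge\rank(e_h)$. Since $e_m$ is $m$-good, it suffices to find, for every $h<m$ and every $(h+1)$-good edge $e$, an $h$-good edge $e'$ with $e'\nearrow e$. If $y(e)>y(e_h)$, take $e'=e_h$. Otherwise, take an edge $e'\nearrow e$ of rank $\rank(e)-1\ge\rank(e_h)$. Then $y(e')<y(e_h)$, while the ranks rule out $e'\nearrow e_h$. So $x(e')\ge x(e_h)$, as required. The statement for $y$ follows by exchanging the coordinates in this argument.
\end{proof}

For vertices $a<b$, the \emph{interval} $\langle a,b\rangle$ is the set $\{a,\dots,b\}$, and $a+1,\dots,b-1$ are its \emph{inner} vertices. \emph{Splitting} this interval at an inner vertex $c$ creates the two children $\langle a,c\rangle$ and $\langle c,b\rangle$ and the \emph{tile}
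\[
  [a,c-1]\times[c+1,b].
\]
The tile is a separated box. Its edges are those that have both endpoints in $\langle a,b\rangle$ but not both in the same child. Repeated splitting, starting from $\langle1,n\rangle$, produces a rooted binary tree of intervals, which we call a \emph{decomposition}.

The tiles of a decomposition are pairwise disjoint. Indeed, with the notation above, the tiles created within $\langle a,c\rangle$ satisfy $x<c$ and $y\le c$, the tile of $\langle a,b\rangle$ satisfies $x<c$ and $y>c$, and the tiles created within $\langle c,b\rangle$ satisfy $x\ge c$.

An edge \emph{enters} an interval $I$ of the decomposition if one of its endpoints is an inner vertex of $I$ and the other one is outside $I$. Every such edge lies in the tile of a proper ancestor of $I$. To see this, take the last ancestor that contains both endpoints. Its child containing $I$ misses one endpoint by this choice, and its other child contains no inner vertex of $I$.

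The \emph{load} of $I$ is the number of classes, taken over all tiles of the decomposition, that contain an edge entering $I$. It does not change under further splitting. A \emph{block} of $I$ is a set of consecutive inner vertices. A block \emph{sees} a class if some edge of the class enters $I$ and has an endpoint in the block. The block is \emph{heavy} if it sees at least $s$ classes.

\begin{lemma}\label{lem:blocks}
Let $L$ be a positive integer. An interval of load at most $L$ has fewer than $2L(kL+1)$ pairwise disjoint heavy blocks.
\end{lemma}

\begin{proof}
Suppose that $I=\langle a,b\rangle$ has that many. An edge entering $I$ comes \emph{from the right} if its left endpoint is an inner vertex of $I$, and \emph{from the left} otherwise. Each heavy block sees at least $s/2$ classes through edges from one side, and for $L(kL+1)$ of the blocks this is the same side. We treat the right side first.

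Let $R$ be the set of edges that enter $I$ from the right and belong to a class of some tile. It lies in a separated box and is covered by at most $L$ classes, so it contains no $(L+1)$-twist. If the tile of an ancestor $\langle a',b'\rangle$, split at $c'$, meets $R$, then $I\subseteq\langle a',c'\rangle$. This has two consequences. First, every edge of that tile whose left endpoint is an inner vertex of $I$ enters $I$ from the right. Second, the $y$-ranges $[c'+1,b']$ of these tiles are pairwise disjoint, since all later ancestors lie within $\langle a',c'\rangle$. Number the classes that meet $R$ by $1,2,\dots$, going through the tiles from bottom to top and through each tile by increasing rank.

Divide the $L(kL+1)$ blocks, from left to right, into $kL+1$ groups of $L$ blocks. Consider one group $U_1,\dots,U_L$. There are at least $Ls/2$ pairs $(g,h)\in\{1,\dots,L\}^2$ such that class $h$ has an edge in $R$ with left endpoint in $U_g$. The difference $h-g$ takes fewer than $2L$ values, so at least $s/4$ of the pairs have the same difference. They give a sequence of at least $s/4$ edges of $R$ with strictly increasing $x$-coordinates and strictly increasing class numbers.

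The edges from any one tile are consecutive in this sequence. Replace them by the twist of the same size that Lemma~\ref{lem:rank} provides. The resulting twists lie in $R$, and both their $x$-ranges and their $y$-ranges are disjoint and increasing. Their union is therefore a twist in $R$ with at least $s/4\ge(k+1)(t+2)$ edges, whose $x$-coordinates lie in $[\min U_1,\max U_L]$. Apply Observation~\ref{obs:alternate} with $m=k$. Two of the points $w_0,\dots,w_k$ lie on the same curve. We obtain an index $i$, an edge $e\in R$, and points $w,w'\in\gamma_i$ with
\[
  w\nearrow e\nearrow w'
  \qquad\text{and}\qquad
  \min U_1\le x(w)<x(w')\le\max U_L .
\]

Among the $kL+1$ groups, some $L+1$ yield the same index $i$. Let $(w,e,w')$ and $(\tilde w,\tilde e,\tilde w')$ come from two of them, in this order. Then $x(w')<x(\tilde w)$, and both points lie on the rising curve $\gamma_i$. Hence $e\nearrow w'\nearrow\tilde w\nearrow\tilde e$. So $R$ contains an $(L+1)$-twist, a contradiction.

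For edges from the left, the ancestors in question satisfy $I\subseteq\langle c',b'\rangle$, and their tiles have pairwise disjoint $x$-ranges. The same argument applies with the two coordinates exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\lceil\log_2s\rceil$ and $L=7ds$. Since $s\ge130$, we have $L\le s^2$, and therefore
\[
  2L(kL+1)\le L^3\le s^6\le2^{6d}.
\]
We construct a decomposition in which all loads are at most $13ds$ and no leaf has an inner vertex. We work in rounds and maintain that every leaf has load at most $L$ between rounds. Initially, the only interval is $\langle1,n\rangle$, which has load $0$.

In one round, take a leaf $I=\langle a,b\rangle$ that has an inner vertex. Put $c_0=a$. As long as possible, let $c_h<b$ be the smallest vertex for which $\{c_{h-1}+1,\dots,c_h\}$ is a heavy block of $I$. If $I$ has no heavy block at all, let $c_1$ be an arbitrary inner vertex instead. By Lemma~\ref{lem:blocks}, the vertices $c_1,c_2,\dots$ cut $I$ into at most $2^{6d}$ shorter intervals, called \emph{pieces}. The inner vertices of each piece form a block of $I$, possibly empty, that is not heavy. Split $I$ at the median of $c_1,c_2,\dots$, and continue in the same way in both children until the leaves are the pieces. Every piece is reached after at most $6d$ splits.

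Let $I'$ be an interval created in this round. An edge that enters $I'$ either lies in one of the at most $6d$ new tiles on the way from $I$ to $I'$, or it lies in the tile of a proper ancestor of $I$ and then enters $I$. So $I'$ has load at most $L+6ds=13ds$. If $I'$ is a piece, then edges of the second kind come from fewer than $s$ classes, and the load is at most $s+6ds\le L$. Thus, the invariant is maintained. The process ends because the pieces are shorter than $I$.

\medskip\noindent\textbf{Stacks.}
We go through the decomposition from the root downwards, with a supply of $14ds$ stacks. At an interval $I$ with tile $Z$, at most $13ds$ stacks contain an edge entering $I$. Put the at most $s$ classes of $Z$ into distinct stacks among the remaining ones.

We check that two crossing edges never share a stack. If they lie in the same tile, then they are in different classes. Otherwise, they lie in the tiles of two intervals with more than one common vertex, so one interval is a proper ancestor of the other, which we call $I$. The edge from the ancestor's tile does not have both endpoints in $I$, but it crosses an edge that does. Hence it enters $I$, and its stack was avoided. The edges that lie in no tile join consecutive vertices. They cross no edge and can be added to any stack.

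\medskip\noindent\textbf{Queues.}
What remains is the union of the sets $Q_Z$ over all tiles $Z$. The tiles are pairwise disjoint, so by Lemma~\ref{lem:local} and~\eqref{eq:crossings}, every rainbow $Y$ in this union satisfies
\[
  |Y|=\sum_Z|Y\cap Q_Z|\le24tH\sum_Z\crs_Z(Y)\le24ktH .
\]
By Theorem~\ref{thm:queues}, that many queues suffice. In total,
\[
  \mn(G)\le14s\lceil\log_2s\rceil+24k(k+2)H\in\Oh(k^2\log k).\qedhere
\]
\end{proof}

\section{Matchings with Large Mixed Page Number}\label{sec:lower}

It remains to show that Theorem~\ref{thm:upper} is tight.

\LowerThm*

To \emph{replace} an edge of an ordered matching by a separated matching $C$, we substitute the left endpoints of $C$ for the left endpoint of the edge and the right endpoints of $C$ for its right endpoint. Our starting point is essentially the construction of Davies~\cite{Dav22}. What matters here is that it has no large rainbow either.

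\begin{lemma}\label{lem:base}
For every $k\ge2$ and every sufficiently large $N$, there is a non-empty ordered matching $M_0$ with more than $Nk(\ln k-2)$ edges that contains no $(k+1)$-twist, no $(k+1)$-rainbow, and no stack with more than $N$ edges.
\end{lemma}

\begin{proof}
Take the vertices $1,\dots,N$ and all edges $xy$ whose \emph{length} $y-x$ is between $2$ and $k$. We call these the \emph{base edges}. Split every vertex into consecutive vertices of degree one, listing first the edges to the left by increasing length and then the edges to the right by decreasing length. This does not change which pairs of base edges cross, and two base edges that now nest had different lengths. Lengths always refer to the original graph. To obtain $M_0$, replace every base edge of length $d$ by a $\lfloor k/d\rfloor$-twist.

The matching $M_0$ has at least $(N-k)\sum_{d=2}^k\lfloor k/d\rfloor$ edges. The sum exceeds $k(\ln k-2)$, which gives the claimed number of edges for large $N$.

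The edges of a rainbow come from base edges of pairwise different lengths, so there are fewer than $k$ of them. The edges of a twist come from pairwise crossing base edges. If the shortest of these has length $d$, then each of the others has its own endpoint among the $d-1$ vertices under the shortest one. So at most $d$ base edges are involved, and each contributes at most $k/d$ edges. Finally, the edges of a stack come from distinct base edges, no two of which cross. Apart from possibly the edge joining $1$ and $N$, these are diagonals of a convex $N$-gon, so there are at most $N-2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q\ge k$. A \emph{cable} consists of $q$ twists with $k$ edges each, called its \emph{strands}, such that any two edges from different strands nest. Let $M$ arise from the matching $M_0$ of Lemma~\ref{lem:base} by replacing every edge by a cable. Two edges from different cables cross, or nest, exactly if the corresponding edges of $M_0$ do. Every cable contains a $k$-thick rainbow. We show that $M$ has no larger thick pattern.

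Suppose that the rainbows $R_1,\dots,R_{k+1}$ form a $(k+1)$-thick twist. As $M_0$ has no $(k+1)$-rainbow, each $R_i$ has two edges in a common cable $C_i$. These two edges belong to different strands, so no edge of $C_i$ crosses both. Hence, no other $R_j$ has an edge in $C_i$. The cables $C_1,\dots,C_{k+1}$ are thus distinct, and they give a $(k+1)$-twist in $M_0$, a contradiction.

Suppose that the twists $T_1,\dots,T_{k+1}$ form a $(k+1)$-thick rainbow, and let $C_i$ be a cable that meets $T_i$. A cable has no $(k+1)$-twist, so $T_i$ has an edge outside $C_i$, and this edge crosses every edge of $C_i$. Hence, no other $T_j$ has an edge in $C_i$. Again the cables are distinct, and they give a $(k+1)$-rainbow in $M_0$, a contradiction.

Now consider a layout of $M$ with fewer than $q$ queues. A queue meets at most one strand of each cable. So in every cable we can select a strand that lies entirely in stacks. A stack contains at most one edge of each selected strand, and the cables that it meets correspond to a stack of $M_0$. It therefore contains at most $N$ of the $k\,|E(M_0)|$ selected edges. Consequently, the layout has more than $k^2(\ln k-2)$ stacks. Choosing $q=k^3$, we conclude that every layout of $M$ has at least $k^2(\ln k-2)$ pages.
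\end{proof}

If $M_0$ is taken to be a $k$-twist instead, the same argument gives a separated matching without a $(k+1)$-thick pattern that needs $k^2$ stacks whenever fewer than $q$ queues are used. For $q=k^2$, this is the example of~\cite{HMP}. For $q\ge k^2$, every page contains at most $q$ of its $k^2q$ edges, which also shows that our bound on the longest monotone subsequence of a permutation has the right order.

\section{Conclusions}

Thick patterns characterize bounded mixed page number for all ordered graphs. The optimal binding function is $\Theta(k^2\log k)$ in general and $\Theta(k^2)$ for separated layouts. In both settings it is attained by matchings, so large degrees cost at most a constant factor. We have not tried to optimize the constants.

One can also count the two kinds of pages separately. Since $q$ in Section~\ref{sec:lower} is arbitrary, $\Omega(k^2\log k)$ stacks remain necessary even if the number of queues may be any function of $k$. Reversing the order of the right endpoints in the separated example shows in the same way that $k^2$ queues are necessary. Our layouts use $\Oh(k^2\log k)$ queues, with the logarithm coming only from~\eqref{eq:budget}. Does every ordered graph without a $(k+1)$-thick pattern have a layout with $\Oh(k^2\log k)$ stacks and $\Oh(k^2)$ queues?

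\end{document}
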